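\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate{label={\normalfont(\alph*)},topsep=4pt,itemsep=0pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sv}{\mathsf v}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sa}{\mathsf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{The profile and the front of the two-dimensional parabolic Anderson model with white-noise potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
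Let $u$ solve $\partial_tu=\frac12\Delta u+\xi u$ in $\R^2$, where $\xi$ is a space white noise and $u(0,\cdot)=\delta_0$. K\"onig, Perkowski and van Zuijlen proved that $\log u(t,x)\sim\chi t\log t$ for $|x|\le t^a$, $a<1$, and the same for the total mass. We determine $\log u(t,x)$ almost surely and uniformly in all $x\in\R^2$, as an explicit function of local eigenvalues. The error is $O(t(\log t)^{-1/5})$, which is smaller than the random fluctuations. The formula contains a logarithmic correction to the cost of travelling, left over from the renormalisation. We deduce that the front of $u$, suitably rescaled, converges to the upper envelope of a Poisson family of parabolas. We also identify the almost-sure oscillations of the total mass and show that, almost surely, two islands carry it.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

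This paper describes the parabolic Anderson model with planar white noise at all sites at once, and finely enough to see the randomness of the potential. Section~\ref{s:model} recalls the model, Section~\ref{s:purpose} explains the problem and the method, Section~\ref{s:results} contains the results, and Section~\ref{s:related} compares them with the literature.

\subsection{The parabolic Anderson model and its total mass}\label{s:model}

Let $\xi$ be a white noise on $\R^2$. The \emph{parabolic Anderson model (PAM)} is the equation
\begin{equation}\label{PAM}
\partial_tu=\tfrac12\Delta u+\xi u,\qquad u(0,\cdot)=\delta_0 .
\end{equation}
It has to be renormalised. Fix a smooth, even, compactly supported probability density $\psi$, and put $\psi_\eps=\eps^{-2}\psi(\cdot/\eps)$, $\xi_\eps=\psi_\eps*\xi$ and $R_\eps=\psi_\eps*\psi_\eps$. With $p_t(x)=(2\pi t)^{-1}e^{-|x|^2/2t}$, let
\[
c_\eps=\int_0^\infty e^{-t}(p_t*R_\eps)(0)\dd t=\tfrac1\pi\log\tfrac1\eps+\text{const}+o(1).
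\]
The solutions with potential $\xi_\eps-c_\eps$ converge in probability, and their limit is $u$; see Hairer and Labb\'e \cite{HL15}. Another choice of the additive constant multiplies $u$ by $e^{Ct}$. We write $U(t)=\int u(t,x)\dd x$ for the total mass.

Let $Q_L=[-\frac L2,\frac L2]^2$. The principal Dirichlet eigenvalue of $\frac12\Delta+\xi_\eps-c_\eps$ on a box $Q$ converges in probability to a limit $\lambda(Q)$ \cite{La19,KPZ22}. Chouk and van Zuijlen \cite{CZ21} showed that $\lambda(Q_L)\sim\chi\log L$, where $\chi/2$ is the best constant in $\|f\|_{L^4}^4\le C\|\nabla f\|_{L^2}^2\|f\|_{L^2}^2$. K\"onig, Perkowski and van Zuijlen \cite[Theorem 1.1]{KPZ22} proved that for $a\in(0,1)$, almost surely along rational $t\to\infty$,
\begin{equation}\label{KPZ}
\log U(t)\sim\log\sup_{x\in\R^2}u(t,x)\sim\log\min_{x\in Q_{t^a}}u(t,x)\sim\chi t\log t .
\end{equation}

\subsection{Our main purpose and strategy}\label{s:purpose}

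The pointwise statement in \eqref{KPZ} covers only a small part of the region that the solution has reached. Moreover, its error $o(t\log t)$ hides all dependence on $\xi$. Our purpose is to find $\log u(t,x)$ for \emph{every} $x$ with an error $o(t)$. This is the natural precision, because the large eigenvalues fluctuate by amounts of order one.

The formal Feynman--Kac formula suggests the answer. A path from $0$ to $x$ runs to an island with a large local eigenvalue, waits there, and then runs on to $x$. Its speed $v$ is at least of order $\sqrt{\log t}$. If $|x|$ is of order $t\sqrt{\log t}$, it is on the move for a positive fraction of the time. We therefore have to know its gain from the potential, while it moves, up to $o(1)$ per unit time. The heat kernel bounds used in \cite{KPZ22} allow an error of order $(\log t)^5$.

A path of speed $v$ hardly meets itself at time lags much larger than $v^{-2}$. So it collects only a part of the self-intersections that $c_\eps$ is meant to cancel, and it is left with the rate
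\[
\int_0^\infty\frac{e^{-v^2s/2}-e^{-s}}{2\pi s}\dd s=-\frac1{2\pi}\log\frac{v^2}2 .
\]
This contributes a term of order $t\log\log t$ to $\log u$, which is larger than the fluctuations.

One cannot justify this by averaging over $\xi$, since the moments of $u$ blow up in finite time. We average only over short time steps, and we show that a fast step is nearly deterministic. Ehrhard's inequality then gives the lower bound on the gain. For the upper bound we cut the path into ballistic runs and rare exceptional steps, and sum a Neumann series. The resulting estimate fails on a sparse set, which contains all the islands. There we use the local eigenvalue instead, and we join the two estimates by a metric in which the sparse set can be crossed for free.

\subsection{Main results}\label{s:results}

Define
\[
\sigma(v)=-\frac1{2\pi}\log^+\frac{v^2}2,\qquad \cE(v)=\frac{v^2}2+\sigma(v).
\]
The function $\cE$ is a convex increasing bijection from $[\sqrt2,\infty)$ onto $[1,\infty)$. For $\lambda\in\R$ and $b\ge0$ put
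\[
\sv(\lambda)=\cE^{-1}(\lambda\vee1),\qquad F(\lambda,b)=\inf_{v\ge\sv(\lambda)}\big(\cE(v)-bv\big).
\]
Then $F$ is nondecreasing in $\lambda$ and decreasing in $b$. For $\lambda\ge1$,
\begin{equation}\label{Fexp}
F(\lambda,b)=\begin{cases}\lambda-b\,\sv(\lambda),&b\le\cE'(\sv(\lambda)),\\ F(1,b)=-\frac12b^2+\sigma(b)+O(b^{-2}),&\text{otherwise.}\end{cases}
\end{equation}
Throughout the paper we write
\[
N=\lceil\log t\rceil,\qquad r=N^{20},\qquad \cZ=r\Z^2,\qquad \lambda_z=\lambda(z+Q_{3r})\quad(z\in\cZ).
\]
All limits in $t$ are taken through the real numbers. The following is our main result.

\begin{theorem}\label{t:main}
\begin{enumerate}
\item \textnormal{[The profile on the whole plane]} Let
\[
\Psi_t(x)=\max_{z\in\cZ}F\Big(\lambda_z,\frac{|z|+|x-z|}t\Big).
\]
There is a constant $C$ such that, almost surely, for all large $t$,
\[
\sup_{x\in\R^2}\Big|\frac1t\log u(t,x)-\Psi_t(x)\Big|\le\frac C{(\log t)^{1/5}} .
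\]
\item \textnormal{[The far field]} Almost surely, for every $t>0$,
\[
u(t,x)\sim p_t(x)\Big(\frac{|x|}{\sqrt2\,t}\Big)^{-t/\pi},\qquad|x|\to\infty .
\]
\end{enumerate}
\end{theorem}

The leading order of this formula already gives the exact range of validity of \eqref{KPZ}.

\begin{corollary}\label{c:first}
Let $g(b)=\chi-\sqrt{2\chi}\,b$ for $b\le\sqrt{2\chi}$, and $g(b)=-b^2/2$ otherwise. Almost surely, uniformly in $x$,
\[
\frac{\log u(t,x)}{t\log t}=g(b)+o(1+b^2),\qquad b=\frac{|x|}{t\sqrt{\log t}} .
\]
In particular, $\log\min_{Q_{L_t}}u(t,\cdot)\sim\chi t\log t$ if and only if $L_t=o(t\sqrt{\log t})$.
\end{corollary}

The next results concern the fluctuations. We centre them by the quantile
\[
\sa(L)=\inf\{y:P(\lambda(Q_L)\le y)\ge1/e\}.
\]
By Lemma~\ref{l:H}, $\sa(L)\sim\chi\log L$ and $\sa(L')-\sa(L)=\chi\log\frac{L'}L+o(1+|\log\frac{L'}L|)$.

Put $\sfc(\lambda)=\cE(\sv(\lambda))/\sv(\lambda)\sim\sqrt{\lambda/2}$ and $e_\varphi=(\cos\varphi,\sin\varphi)$. Define
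\[
D_t(h)=\bigcup_{z\in\cZ}B\big(z,\;t\,\sfc(\lambda_z)-|z|+h\big),\qquad R_t(\varphi)=\sup\{\varrho\ge0:u(t,\varrho e_\varphi)\ge1\}.
\]
Thus $R_t(\varphi)$ is the position of the front in direction $\varphi$. Discs are open, and empty if their radius is not positive.

\begin{theorem}\label{t:front}
\begin{enumerate}
\item \textnormal{[Shape of the front]} Let $h_t=t(\log t)^{-2/3}$. Almost surely, for large $t$,
\[
D_t(-h_t)\subset\{x:u(t,x)\ge1\}\subset D_t(h_t).
\]
\item \textnormal{[Scaling limit of the front]} Let $\kappa_t=\sqrt{\frac\chi2\log t}$ and $\bar R_t=t\,\sfc(\sa(t\sqrt{\kappa_t}))\sim t\kappa_t$. In the sense of finite-dimensional distributions in $\theta\in\R$,
\[
\frac{4\kappa_t}t\Big(R_t\Big(\frac\theta{\kappa_t}\Big)-\bar R_t\Big)\Longrightarrow\max_i\Big[y_i-\frac{2s_i}{1-s_i}(\theta-\varphi_i)^2\Big].
\]
Here $(s_i,\varphi_i,y_i)_i$ is a Poisson process on $(0,1)\times\R^2$ with intensity $\frac2\chi e^{-2y/\chi}s\dd s\dd\varphi\dd y$. The limit is stationary, with marginal distribution function $y\mapsto\exp(-\frac1{16}\pi^{3/2}\sqrt\chi\,e^{-2y/\chi})$.
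\end{enumerate}
\end{theorem}

So the front is a circle of radius about $t\kappa_t$ with parabolic bumps of height $t/\kappa_t$ and width $t$. Each bump comes from an island far behind the front, at a fraction $s_i$ of the radius.

\begin{theorem}\label{t:mass}
\begin{enumerate}
\item \textnormal{[Oscillations of the mass, the max and the min]} Let $X_t$ be any one of $U(t)$, $\sup_xu(t,x)$ and $\min\{u(t,x):|x|\le t/\sqrt{\log t}\}$. Put $a_t=\sa(t/\sqrt{\log t})$. Almost surely,
\[
\limsup_{t\to\infty}\frac{\frac1t\log X_t-a_t}{\log\log t}=\frac\chi2,\qquad\liminf_{t\to\infty}\frac{\frac1t\log X_t-a_t}{\log\log\log t}=-\frac\chi2 .
\]
\item \textnormal{[Two islands]} There are random discs $B_t^1,B_t^2$ of radius $(\log t)^{50}$ such that, almost surely,
\[
\frac1{U(t)}\int_{B_t^1\cup B_t^2}u(t,x)\dd x\longrightarrow1 .
\]
\end{enumerate}
\end{theorem}

The proofs rest on two estimates for the heat kernel $k_s(x,y)$ of $\frac12\Delta+\xi$. Note that $u(t,x)=k_t(0,x)$. We abbreviate
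\[
\eta=N^{-1/5},\qquad v_0=\tfrac12\sqrt{\chi N},\qquad\lambda_*=\tfrac14\chi N,
\]
and we let $[x]$ be a point of $\cZ$ nearest to $x$. The first estimate bounds from below what a path gains by travelling and by waiting.

\begin{proposition}[Travelling and waiting]\label{p:low}
Almost surely, the following hold for large $N$.
\begin{enumerate}
\item If $|x|,|y|\le e^{3N}$, $s\in[N^2,e^N]$ and $v=|x-y|/s\ge v_0$, then $k_s(x,y)\ge p_s(x-y)e^{s(\sigma(v)-\eta)}$.
\item If $z\in\cZ$, $|z|\le e^{2N}$, $\lambda_z\ge0$, $x,y\in B(z,4r)$ and $s\ge1$, then $k_s(x,y)\ge e^{s\lambda_z-N^{41}}$.
\end{enumerate}
\end{proposition}

The second says that nothing does better. The small constant $\tau$ is fixed in Proposition~\ref{p:W}.

\begin{proposition}[One block of time]\label{p:up}
Let $T=(N^9+2)\tau$. Almost surely, for large $N$ there is a pseudo-metric $d$ on $\R^2$ with
\begin{equation}\label{dist}
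(1-N^{-9})|x-y|-N^{30}\le d(x,y)\le|x-y|
\end{equation}
such that, for all $|x|\le2Ne^N$ and $v\in[v_0,20N]$,
\[
\int k_T(x,y)e^{v\,d(x,y)}\dd y\le\exp\big(T\max\{\lambda_{[x]},\cE(v)+\eta\}+CN^2\big).
\]
\end{proposition}

\subsection{Remarks on related work}\label{s:related}

The closest results are \eqref{KPZ} and those of Ghosal and Yi \cite{GY}, who studied the high peaks for flat initial data in dimensions two and three. Both work at the leading logarithmic order. In dimension one, Kim, Kim and Yi \cite{KKY} obtained limit laws for spatial averages with white noise, and \v Cern\'y and Drewitz \cite{CD20} found Gaussian fluctuations of the front for bounded potentials on the lattice.

Balancing the cost of a crossing against a local eigenvalue goes back to Sznitman's work on Poissonian obstacles \cite{Sz98}. Our metric $d$ is of the kind used by Agmon \cite{Ag82}. Theorem~\ref{t:mass} is modelled on results for heavy-tailed lattice potentials: the almost-sure limits of van der Hofstad, M\"orters and Sidorova \cite{HMS08} and the two cities theorem of K\"onig, Lacoin, M\"orters and Sidorova \cite{KLMS09}.

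Short-time moments of \eqref{PAM} were expressed through intersection local times by Gu and Xu \cite{GX}; see also \cite{GH}, and \cite{Ma22} for bridges. We use the dyadic decomposition of Le Gall \cite{LG94}. That a fast path feels only a weak noise is central to the work of Quastel, Ram\'irez and Vir\'ag \cite{QRV} on the Wick-ordered equation, where the self-intersections, and with them $\sigma$, are absent. The use of Ehrhard's inequality for lower tails is due to Paouris and Valettas \cite{PV18}.

We do not expand $\sa(L)$ beyond the properties stated above, and the exponents $\frac15$ and $50$ are not meant to be optimal. The proofs need finite moments at short times, so they do not cover dimension three.

\subsection{Outline of the paper}

Section~\ref{s:rep} represents the heat kernel through short time steps, and Section~\ref{s:eig} treats the eigenvalues. Propositions~\ref{p:low} and~\ref{p:up} are proved in Sections~\ref{s:low} and~\ref{s:up}, and Theorem~\ref{t:main} in Section~\ref{s:main}. Sections~\ref{s:front} and~\ref{s:mass} derive Theorems~\ref{t:front} and~\ref{t:mass}. The Gaussian calculations are collected in Section~\ref{s:gauss}.

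\subsection{Notation}

$P,E$ refer to the noise and $\P,\E$ to Brownian paths. For random variables, $\|\cdot\|_q$ is the $L^q$-norm. For operators on $L^2$, $\|\cdot\|$ is the operator norm. We write $\langle x\rangle=1+|x|$ and $\rho=2/\chi$, and $\Phi$ is the standard normal distribution function. The positive constants $c,C$ are deterministic and may depend on $\tau$.

\section{A representation of the heat kernel}\label{s:rep}

Let $\omega$ be a standard planar Brownian bridge on $[0,1]$, and recall that $\P(\|\omega\|_\infty>a)\le4e^{-a^2}$. For $\theta=(s,x,y)$ put $v=|x-y|/s$ and $X^\theta_t=x+\frac ts(y-x)+\sqrt s\,\omega_{t/s}$. For $a\in[1,\infty]$ define
\[
W^a_\eps(\theta)=e^{-s\sigma(v)}\,\E\Big[\exp\Big(\int_0^s(\xi_\eps(X_t^\theta)-c_\eps)\dd t\Big);\ \|\omega\|_\infty\le a\Big].
\]
By the Feynman--Kac formula, the heat kernel of $\frac12\Delta+\xi_\eps-c_\eps$ is $p_s(x-y)e^{s\sigma(v)}W_\eps^\infty(\theta)$.

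\begin{proposition}\label{p:W}
Let $q=1000$ and let $\tau>0$ be sufficiently small. For $s\in[\tau,2\tau]$, $W^a_\eps(\theta)$ converges in $L^q(P)$ to a limit $W^a(\theta)$, and $\|e^{s\sigma(v)}W^a_\eps\|_q\le C$. Write $W=W^\infty$. Uniformly in $a$ and $\theta$:
\begin{enumerate}
\item $\|W^a-\P(\|\omega\|_\infty\le a)\|_q\le C\langle v\rangle^{-1/2}$ and $\|W-W^a\|_q\le Ce^{-a^2/2}$;
\item $\|W^a(\theta)-W^a(\theta')\|_q\le C|\theta-\theta'|^{1/26}$;
\item if $a<\infty$ and $\kappa=\langle v\rangle^{-1/2}+e^{-a^2}$, then $P(\log W^a\le-C\kappa(1+h))\le e^{-h^2}$ for $h\ge0$.
\end{enumerate}
\end{proposition}

The proof is given in Section~\ref{s:gauss}. We work with continuous versions. Note that $W^a(\theta)$ depends only on the noise within distance $a$ of the segment $[x,y]$.

\begin{lemma}\label{l:unif}
Let $a\in[1,\infty]$ and $L\ge2$. With probability at least $1-CL^{-10}$, the following hold on $\{s\in[\tau,2\tau],\ |x|,|y|\le L\}$.
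\begin{enumerate}
\item $L^{-1}\le W^a\le L$, and $|W^a(\theta)-W^a(\theta')|\le L|\theta-\theta'|^{1/40}$ for $|\theta-\theta'|\le1$.
\item $W-W^a\le Le^{-a^2/4}$.
\item $|W-1|\le L^{-1/10}$ if $|x-y|\ge L^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover the parameter set by $CL^4$ overlapping cubes of bounded size. By Kolmogorov's criterion in dimension five, the $\frac1{40}$-H\"older norm of $W^a$ on a cube is bounded in $L^q$.

Suppose that a field $V$ satisfies Proposition~\ref{p:W}(b) and $\|V\|_q\le\delta\le C$ on a cube. Its increments are then at most $C\delta^{1/2}|\theta-\theta'|^{1/52}$ in $L^q$, so $\|\sup|V|\|_q\le C\delta^{1/2}$. Apply this to $W-W^a$ and to $W-1$. Markov's inequality and a union bound give everything except the lower bound in (a).

For that bound, $W^a\ge W^1$ and Proposition~\ref{p:W}(c) give $P(W^a\le2/L)\le Ce^{-c(\log L)^2}$. Use this on a grid of mesh $L^{-200}$, together with the H\"older bound.
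\end{proof}

By Borel--Cantelli, the conclusions for $a=\infty$ hold for all large integers $L$. The same is true along $L=e^{jN}$, for fixed $j$ and any choice $a=a(N)$.

Let $s=s_1+\dots+s_n$ with $s_i\in[\tau,2\tau]$. Let $x_0=x,x_1,\dots,x_n=y$ be the positions of a Brownian bridge of duration $s$ at the partial sums of the $s_i$. With $v_i=|x_i-x_{i-1}|/s_i$, the heat kernel is
\begin{equation}\label{skel}
k_s(x,y)=p_s(x-y)\,\E\Big[\prod_{i=1}^ne^{s_i\sigma(v_i)}W(s_i,x_{i-1},x_i)\Big].
\end{equation}
Indeed, this holds for $\eps>0$. The factors, multiplied by $\langle x_{i-1}\rangle^{-2}\langle x_i\rangle^{-2}$, converge in probability in $L^2$ of their free variables. The integral is a continuous multilinear function of them, because each free variable occurs in two factors and the bridge density absorbs the weights. So the mollified kernels converge in probability to \eqref{skel}. By Lemma~\ref{l:unif}, the right-hand side is continuous in all parameters. Hence $k$ satisfies the Chapman--Kolmogorov equation, and $u(t,x)=k_t(0,x)$.

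Let $\zeta$ be the largest deviation of the bridge in \eqref{skel} from uniform straight motion. Then $\P(\zeta>\ell)\le4e^{-\ell^2/s}$.

\begin{lemma}\label{l:crude}
There are a constant $C_0$ and an almost surely finite $L_0\ge3$ such that the following hold for $s\ge\tau$.
\begin{enumerate}
\item If $L\ge\max\{L_0,|x|,|y|\}$ and $\ell^2\ge C_0s^2\log(L+\ell)$, then the event $\{\zeta>\ell\}$ contributes at most $Ce^{-\ell^2/2s}$ to the expectation in \eqref{skel}.
\item If $e^N\ge\max\{L_0,s\}$, then $|\log(k_s(x,y)/p_s(x-y))|\le Cs\log(e^{2N}+|x|+|y|)$ for all $x,y$.
\item If $|x|\ge\max\{L_0,s^3\}$, then $k_s(0,x)=p_s(x)\exp\big(s\sigma(|x|/s)+O(s|x|^{-1/10})\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each factor in \eqref{skel} is at most $L+\zeta+1$. So the contribution is at most
\[
\sum_{j\ge0}(L+2^{j+1}\ell+1)^{s/\tau}\,4e^{-4^j\ell^2/s}\le Ce^{-\ell^2/2s}.
\]

(b) Take $L=\ell=e^{2N}+|x|+|y|$ in (a). On $\{\zeta\le\ell\}$ each factor lies in $[(3L)^{-2},3L]$.

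(c) Take $\ell=|x|^{1/2}$. On $\{\zeta\le\ell\}$ we have $v_i=\frac{|x|}s(1+O(|x|^{-1/6}))$, and Lemma~\ref{l:unif}(c) applies to every step with $L=\lceil2|x|\rceil$. By (a), the rest contributes at most $C\exp(-\frac12|x|^{2/3})$. This is negligible compared with $e^{s\sigma(|x|/s)}\ge\exp(-C|x|^{1/3}\log|x|)$.
\end{proof}

Since $\tau$ can be taken arbitrarily small, Lemma~\ref{l:crude}(c) proves Theorem~\ref{t:main}(b).

\section{The eigenvalues on boxes}\label{s:eig}

We use the following known facts.
\begin{itemize}[itemsep=0pt]
\item[(E1)] $\lambda(Q)$ increases with $Q$, and its law is translation invariant. Boxes with disjoint interiors have independent eigenvalues \cite[Section 2]{CZ21}.
\item[(E2)] For $\ell\ge w\ge1$, $\lambda(Q)\le\max\lambda(z+Q_{\ell+w})+Cw^{-2}$. The maximum is over those $z\in\ell\Z^2$ for which $z+Q_{\ell+w}$ meets $Q$. This is the localisation bound of \cite[Proposition 1]{GK00}, which passes to the limit $\eps\to0$; see \cite{CZ21}.
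\item[(E3)] Put $H_L(y)=-L^{-2}\log P(\lambda(Q_L)\le y)$. Then $\log H_L(y)\sim-\rho y$ as $y\to\infty$, uniformly in $L\ge1$. This is \cite[Theorem 2]{HL23} in our normalisation.
\item[(E4)] Events of the form $\{\lambda(Q)\le y\}$ are positively correlated, in any number. Indeed, the mollified eigenvalues are increasing functions of a Gaussian field with nonnegative covariance, so Pitt's theorem \cite{Pi82} applies.
\end{itemize}

We also need Ehrhard's inequality \cite{Eh83}. If $Y$ is a continuous convex function of a Gaussian element of a separable Banach space, then
\begin{equation}\label{ehr}
y\mapsto\Phi^{-1}(P(Y\le y))\quad\text{is concave where it is not }-\infty .
\end{equation}
This property is preserved under convergence in law, and so it holds for $Y=\lambda(Q)$. Put $H(y)=H_{\lceil y\rceil}(y)$.

\begin{lemma}\label{l:H}
\begin{enumerate}
\item $H_L(y)/H(y)\to1$ as $L,y\to\infty$.
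\item $\log(H(y)/H(y'))=\rho(y'-y)+o(1+|y'-y|)$ as $y,y'\to\infty$.
\item $L^2H(\sa(L))\to1$ as $L\to\infty$.
\item For large $N$ and $y\ge\lambda_*$, both $P(\lambda_z>y)$ and the density of $\lambda_z$ at $y$ are at most $Cr^2H(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\ell$ and let $G$ be the function \eqref{ehr} for $\lambda(Q_\ell)$. By (E3), $G(y)\sim\sqrt{2\rho y}$. Since $G$ is concave, $G'(y)\sim\sqrt{\rho/2y}$. Therefore the hazard rate $G'\Phi'(G)/(1-\Phi(G))\sim G'G$ tends to $\rho$, and (b) holds with $H_\ell$ in place of $H$. By (E1), (E2) and (E4),
\[
\lfloor L/\ell\rfloor^2\ell^2H_\ell(y)\le L^2H_L(y)\le\Big(\frac L{\ell-\sqrt\ell}+3\Big)^2\ell^2H_\ell(y-C/\ell).
\]
Given $\delta>0$, we can thus fix $\ell$ so that $|H_L(y)/H_\ell(y)-1|\le\delta$ for all large $L$ and $y$. This gives (a) and (b). Part (c) follows, because $H_L(\sa(L))\le L^{-2}\le H_L(\sa(L)-\delta)$ for all $\delta>0$.

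The first bound in (d) follows from (a). For the second, let $G$ belong to $\lambda_z$. By (E3), $G(y/2)\ge0$ and $G(y)^2\le Cy$. Concavity gives $G'(y)\le2G(y)/y$, so the hazard rate is bounded.
\end{proof}

The properties of $\sa$ stated in the introduction follow from (b) and (c). Put $y_N=\sa(e^N/\sqrt N)\sim\chi N$. Lemma~\ref{l:H}, independence and Borel--Cantelli give, for fixed $\alpha\in(0,1]$ and $\delta>0$, almost surely for large $N$,
\begin{gather}
\lambda_z\le C(N+\log\langle z\rangle)\quad\text{for all }z\in\cZ,\label{ev1}\\
\max_{|z|\le3Ne^N}\lambda_z\le y_N+C\log N,\qquad\max_{|z|\le e^{\alpha N}}\lambda_z\ge(\alpha-\delta)\chi N.\label{ev2}
\end{gather}
In particular there is a site $z_0$ with $|z_0|\le e^{N/2}$ and $\lambda_{z_0}\ge\lambda_*$.

\begin{lemma}\label{l:void}
Uniformly over $N^{-22}$-Lipschitz functions $f:\R^2\to[\lambda_*,\infty)$, as $N\to\infty$,
\[
-\log P\big(\lambda_z\le f(z)\text{ for all }z\in\cZ\big)=(1+o(1))\int H(f(z))\dd z .
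\]
\end{lemma}

\begin{proof}
Let $\ell=Nr$. By (E2), the event implies that $\lambda(w+Q_\ell)\le f(w)+C/N$ for all $w\in\ell\Z^2$. By (E1), it occurs if $\lambda(w+Q_{\ell+3r})\le f(w)-C/N$ for all such $w$. Use independence for the first family of events and (E4) for the second. Then apply Lemma~\ref{l:H}(a),(b).
\end{proof}

\section{Lower bounds: Proof of Proposition~\ref{p:low}}\label{s:low}

\begin{proof}[Proof of (a)]
Use \eqref{skel} with $n=\lfloor s/\tau\rfloor$ steps of equal length $s'$. Write $x_i=x+\frac in(y-x)+\sqrt{s'}\,\beta_i$, where $\beta$ is a discrete bridge whose law depends only on $n$. Let $a=N^{1/4}$, and let $\mathcal G$ be the event that $|\beta_i-\beta_{i-1}|\le a$ for all $i$.

By \v Sid\'ak's inequality \cite{Si67}, $\P(\mathcal G)\ge(1-2e^{-a^2/4})^{2n}\ge e^{-n/N}$. On $\mathcal G$ we have $v_i=v+O(a)$, and hence $\sigma(v_i)\ge\sigma(v)-C/a$. It thus suffices to show that
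\begin{equation}\label{Vlow}
V:=\E\Big[\prod_{i=1}^nW^a(s',x_{i-1},x_i)\,\Big|\,\mathcal G\Big]\ge e^{-Cn/a},
\end{equation}
since $1/a=o(\eta)$.

Fix a path in $\mathcal G$. Each step advances by at least $c\sqrt N$ in the direction of $y-x$, which is much more than $a$. So the factors with even $i$ are independent under $P$, and so are those with odd $i$. Proposition~\ref{p:W}(c) applies with $\kappa\le C/a$ and gives $E[(W^a)^{-2a}]\le C$. By the inequalities of Jensen and Cauchy--Schwarz, $E[V^{-a}]\le C^n$. Therefore \eqref{Vlow}, with a large constant, fails with probability at most $e^{-n}\le e^{-N^2}$.

A union bound gives \eqref{Vlow} simultaneously for all $n$ and all $(s',x,y)$ in a grid of mesh $e^{-C_1N}$, for any fixed $C_1$. By Lemma~\ref{l:unif}(a) with $L=e^{4N}$, the function $\log V$ is $\frac1{40}$-H\"older in $(s',x,y)$ with constant $e^{CN}$. For large $C_1$ this extends \eqref{Vlow} to all parameters.
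\end{proof}

\begin{proof}[Proof of (b)]
Let $K$ be the operator on $L^2(z+Q_{3r})$ with kernel $k_\tau$. For $\eps>0$ its kernel dominates the Dirichlet heat kernel of the box. The kernels converge in Hilbert--Schmidt norm in probability, so $\|K\|\ge e^{\tau\lambda_z}\ge1$.

Let $\phi\ge0$ be a normalised eigenfunction of $K$ for the eigenvalue $\|K\|$. By Lemma~\ref{l:crude}(b), $\phi\le K\phi\le e^{CN}$. Hence $\langle1,K^n1\rangle\ge e^{n\tau\lambda_z-CN}$ for all $n$. Write $s=\tau+n\tau+s'$ with $s'\in[\tau,2\tau)$. By Lemma~\ref{l:crude}(b), the first and the last step each have kernel at least $e^{-Cr^2}$. Since $r^2=N^{40}$ and $\lambda_z\le CN$, the claim follows.
\end{proof}

\section{Splitting paths into ballistic runs: Proof of Proposition~\ref{p:up}}\label{s:up}

For a vector $w\in\R^2$ and a bounded Borel set $D$, let $K_w$ be the operator on $L^2(D)$ with kernel
\begin{multline}\label{Kw}
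k_\tau(x,y)\,e^{w\cdot(y-x)-\tau(\cE(|w|)+\eta)}\\
=p_\tau(y-x-\tau w)\,e^{\tau(\sigma(|y-x|/\tau)-\sigma(|w|)-\eta)}\,W(\tau,x,y).
\end{multline}

\begin{lemma}\label{l:runs}
There is $c_1>0$ such that for large $N$, $|w|\ge v_0$, $|D|\ge1$ and $1\le M\le e^{c_1|w|^2}$,
\[
P\Big(\sup_{n\ge0}\|K_w^n\|>M\Big)\le\frac{CN|D|^{1/2}}M .
\]
\end{lemma}

\begin{proof}
Let $a=\tau|w|/10$ and write $K_w=G+B$. The kernel of $G$ is \eqref{Kw} with $W$ replaced by $W^a1_{\{|y-x-\tau w|\le a\}}$. Proposition~\ref{p:W}(a), the Gaussian tail of $p_\tau$ and the bound $e^{-\tau\sigma(|w|)}\le|w|$ give
\[
E\|B\|\le E\|B\|_{\rm HS}\le C|D|^{1/2}e^{-2c_1|w|^2}
\]
for some $c_1>0$.

Each step of $G$ advances by at least $9a$ in the direction of $w$. Along a sequence of such steps, the even factors $W_i^a$ are therefore independent, and so are the odd ones. Hence
\[
\Big\|\prod_{i=1}^nW^a_i\Big\|_2\le\prod_{i=1}^n\|W_i^a\|_4\le(1+C|w|^{-1/2})^n .
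\]
For such a step we also have $|\sigma(|y-x|/\tau)-\sigma(|w|)|\le C|y-x-\tau w|/|w|$. Minkowski's inequality gives $\|G^n(x,y)\|_2\le g^{*n}(y-x)$, where
\[
g(\tau w+x)=p_\tau(x)\exp\big(C|x|/|w|+C|w|^{-1/2}-\tau\eta\big).
\]
Since $|w|^{-1/2}=o(\eta)$, we have $\|g\|_{L^1}\le e^{-\tau\eta/2}$ and $\|g\|_{L^2}\le C$. It follows that $E\|G^n\|_{\rm HS}\le C|D|^{1/2}e^{-n\tau\eta/2}$ for $n\ge1$. So $S=\sum_{n\ge0}\|G^n\|$ satisfies $ES\le CN|D|^{1/2}$.

On the event $\{S\le M/2,\ \|B\|\le1/M\}$, expand $(G+B)^n$ according to the number $j$ of factors $B$. This gives
\[
\sum_{n\ge0}\|K_w^n\|\le\sum_{j\ge0}S^{j+1}\|B\|^j\le M .
\]
Markov's inequality bounds the probability of the complementary event.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:up}]
Put $m=N^9$. Let $k^\circ(x,y)$ be $k_\tau(x,y)$ with $W$ replaced by $W^m1_{\{|x-y|\le m\}}$.

\emph{Step 1: Reduction to $k^\circ$.} Write $k_T$ as a convolution of $m+2$ steps, and let $S$ be the sum of their spatial lengths. The product of the factors $W$ is at most $(e^{2N}+S)^{m+2}\le e^{CNm+S}$, and $e^{vd(x,y)}\le e^{20NS}$. So the sequences that contain a step longer than $m$ contribute at most $\exp(CN^2m-m^2/4\tau)\le1$ to the integral.

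For all other sequences, Lemma~\ref{l:unif}(a),(b) with $L=e^{2N}$ gives $k_\tau\le(1+\frac1m)k^\circ$ at each step. It is thus enough to prove the bound for the $(m+2)$-fold convolution $k_T^\circ$ of $k^\circ$.

\emph{Step 2: Two local bounds.} For $z\in\cZ$ let $K^\circ_{z,w}$ be the operator on $L^2(z+Q_{2r})$ with kernel $k^\circ(x,y)e^{w\cdot(y-x)}$. If $[x]=z$, then all sequences that contribute to $k_T^\circ(x,\cdot)$ stay in $z+Q_{2r}$. The tilted kernels of the first and the last step have $L^2$-norm at most $e^{CN^2}$. Hence, for $|w|\le20N$,
\begin{equation}\label{loc}
k_T^\circ(x,y)e^{w\cdot(y-x)}\le e^{CN^2}\|(K^\circ_{z,w})^m\| .
\end{equation}
For $\eps>0$, the kernel of $K^\circ_{z,0}$ is dominated by the Dirichlet heat kernel of $z+Q_{3r}$. Passing to the limit, we get $\|K^\circ_{z,0}\|\le e^{\tau\lambda_z}$.

Call $z$ \emph{regular} if
\[
\|(K^\circ_{z,w})^m\|\le\exp\big(m\tau(\cE(|w|)+\eta)+N\big)\qquad\text{whenever }v_0\le|w|\le20N .
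\]
This event depends only on the noise in the interior of $z+Q_{3r}$. Moving $w$ by $N^{-30}$ changes both sides by at most a bounded factor. So we may apply Lemma~\ref{l:runs} to $N^C$ values of $w$, with $M=e^{2\delta N}$ and $\delta>0$ small. This shows that $z$ is irregular with probability at most $e^{-\delta N}$.

\emph{Step 3: The metric.} Let $\mathcal S$ be the union of the boxes $z+Q_{3r}$ over all irregular $z$ with $|z|\le3Ne^N$. Define $d(x,y)$ as the infimum, over rectifiable curves from $x$ to $y$, of the length of the part of the curve outside $\mathcal S$.

Fix an integer $n_0>4/\delta$. Consider the event that some disc of radius $2N^{30}$ contains $n_0$ of these irregular sites with non-overlapping boxes. Its probability is at most $e^{3N}N^{Cn_0}e^{-\delta n_0N}$, which is summable. So for large $N$, the part of $\mathcal S$ in any disc of radius $N^{30}$ is covered by $n_0$ discs of radius $10r$. A curve from the centre of such a disc to its boundary then has length at least $N^{30}-20n_0r$ outside $\mathcal S$. A curve from $x$ to $y$ contains $\lfloor|x-y|/N^{30}\rfloor$ successive pieces of this kind. This proves \eqref{dist}.

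\emph{Step 4: Conclusion.} Only $y$ with $|y-x|\le m(m+2)$ contribute, and they fill an area of at most $N^C$. If $[x]$ is regular, use $d(x,y)\le|x-y|$ and \eqref{loc} with $w=v(y-x)/|y-x|$. If $[x]$ is irregular, then $d(x,y)=0$ for these $y$, and we use \eqref{loc} with $w=0$.
\end{proof}

At high speeds there are no exceptional sites at all.

\begin{lemma}\label{l:fast}
Almost surely, for large $t$ and $tN\le|x|\le e^{3N}$, we have $u(t,x)\le p_t(x)e^{t(\sigma(|x|/t)+2\eta)}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:runs} with $D=B(0,e^{5N})$ and $M=e^{20N}$ to all $w\in e^{-N}\Z^2$ with $N/2\le|w|\le e^{3N}$. By Borel--Cantelli, $\sup_n\|K_w^n\|\le M$ for all these $w$ when $N$ is large.

Choose the $w$ nearest to $x/t$, and write $t=\tau+n\tau+s'$ with $s'\in[\tau,2\tau)$. By \eqref{Kw} and Lemma~\ref{l:unif}, the first and the last step, tilted in the same way, have norm at most $e^{CN}$ in $L^2(D)$. So the sequences that stay in $D$ contribute at most
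\[
\exp\big(t(\cE(|w|)+\eta)-w\cdot x+CN\big)\le p_t(x)\exp\big(t(\sigma(|x|/t)+\eta)+C'N\big).
\]
The other sequences are negligible by Lemma~\ref{l:crude}(a) with $\ell=e^{4N}$.
\end{proof}

\section{Asymptotics of the profile: Proof of Theorem~\ref{t:main}}\label{s:main}

It remains to prove part (a). Write $\ell_z=|z|+|x-z|$. If $\ell_z\ge tN$, then \eqref{ev1} gives $\sv(\lambda_z)=o(\ell_z/t)$. By \eqref{Fexp},
\begin{equation}\label{farz}
F(\lambda_z\vee\lambda_*,\ell_z/t)=F(\lambda_z,\ell_z/t)=F(1,\ell_z/t)\le F(1,|x|/t).
\end{equation}
For $|x|\ge tN$ we therefore have $\Psi_t(x)=-\frac{|x|^2}{2t^2}+\sigma(|x|/t)+O(N^{-2})$. The claim then follows from Proposition~\ref{p:low}(a) and Lemma~\ref{l:fast} if $|x|\le e^{3N}$, and from Lemma~\ref{l:crude}(c) otherwise.

From now on let $|x|\le tN$. For $\lambda\le CN$, the function $F(\lambda,\cdot)$ is $CN$-Lipschitz on $[0,2N]$. Also $\ell_{z_0}\le|x|+2e^{N/2}$. So, whenever $\lambda_z<\lambda_*$ or $\ell_z>2tN$,
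\begin{equation}\label{lowz}
F(\lambda_z\vee\lambda_*,\ell_z/t)\le F(\lambda_*,|x|/t)\le F(\lambda_{z_0},\ell_{z_0}/t)+\eta .
\end{equation}

\subsection{Upper bound}

Write $t=nT+s$ with $s\in[T,2T)$. Decompose $u(t,x)$ according to the positions $x_0=0,x_1,\dots,x_n$ at the times $0,T,\dots,nT$.

Let $u_z(t,x)$ be the contribution of the sequences in $B(0,2Ne^N)$ for which $z$ has the largest eigenvalue among $[x_0],\dots,[x_n]$. Ties are broken in a fixed order. Lemma~\ref{l:crude}(a) with $\ell=Ne^N$, and Lemma~\ref{l:crude}(b), give
\begin{equation}\label{dec}
u(t,x)\le(1+e^{-t})\sum_{|z|\le3Ne^N}u_z(t,x).
\end{equation}
For a sequence counted in $u_z$, the triangle inequality and \eqref{dist} give
\[
\sum_{i=1}^nd(x_{i-1},x_i)+|x-x_n|\ge(1-N^{-9})\ell_z-3N^{30}.
\]
By Lemma~\ref{l:crude}(b), for $v\le20N$,
\begin{equation}\label{last}
\sup_{y}k_s(x_n,y)e^{v|y-x_n|}+\int k_s(x_n,y)e^{v|y-x_n|}\dd y\le e^{CN^{11}} .
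\end{equation}
Insert the weights $e^{vd(x_{i-1},x_i)}$ and integrate out $x_n,\dots,x_1$ with Proposition~\ref{p:up}. We have $nN^2\le CtN^{-7}$, and $\ell_z\le12tN$ for the sites that occur. So for all $v\in[v_0,20N]$,
\begin{equation}\label{uz}
u_z(t,x)\le\exp\big(t\max\{\lambda_z,\cE(v)+\eta\}-v\ell_z+tN^{-6}\big).
\end{equation}
The minimiser in $F(\lambda_z\vee\lambda_*,\ell_z/t)$ lies in $[v_0,20N]$. Choosing it for $v$ gives
\begin{equation}\label{uzF}
u_z(t,x)\le\exp\big(tF(\lambda_z\vee\lambda_*,\ell_z/t)+2t\eta\big).
\end{equation}
Together with \eqref{lowz} and \eqref{dec}, this shows that $\log u(t,x)\le t\Psi_t(x)+4t\eta$.

\subsection{Lower bound}

By \eqref{lowz} it suffices to consider a site $z$ with $\lambda_z\ge\lambda_*$ and $\ell_z\le2tN$. Put
\[
v=\max\Big\{\sv(\lambda_z),\frac{\ell_z}{t-3}\Big\},\qquad s_1=\frac{|z|}v,\qquad s_2=\frac{|x-z|}v,\qquad s_0=t-3-s_1-s_2\ge0 .
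\]
Then
\[
u(t,x)\ge\int_{B(z,1)^2}k_{s_1+1}(0,y)\,k_{s_0+1}(y,y')\,k_{s_2+1}(y',x)\dd y\dd y' .
\]
The first kernel is at least $\exp(s_1(\cE(v)-v^2-\eta)-CN^3)$. If $s_1\ge N^2$, this follows from Proposition~\ref{p:low}(a), the speed being $v(1+O(1/s_1))$. Otherwise it follows from Lemma~\ref{l:crude}(b) and $\sigma\le0$. The third kernel is bounded in the same way, and the second by Proposition~\ref{p:low}(b).

Either $s_0=0$ or $\lambda_z=\cE(v)$. Hence
\[
s_0\lambda_z+(s_1+s_2)(\cE(v)-v^2)=(t-3)\cE(v)-v\ell_z\ge tF(\lambda_z,\ell_z/t)-CN^2 .
\]
We conclude that
\begin{equation}\label{lowF}
\log u(t,x)\ge tF(\lambda_z,\ell_z/t)-\eta\min\{t,\ell_z/v_0\}-2N^{41}.
\end{equation}
This completes the proof of Theorem~\ref{t:main}. \qed

\begin{proof}[Proof of Corollary~\ref{c:first}]
By \eqref{ev2} and \eqref{farz}, for every $\delta>0$ and large $t$,
\[
F\big((\chi-\delta)N,\,|x|/t+1\big)\le\Psi_t(x)\le F\big((\chi+\delta)N,\,|x|/t\big).
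\]
By \eqref{Fexp}, $N^{-1}F(\mu N,b\sqrt N)=\inf_{v\ge\sqrt{2\mu}}(\frac12v^2-bv)+o(1+b^2)$ for fixed $\mu>0$, uniformly in $b$. For $\mu=\chi$ the infimum equals $g(b)$. Let $\delta\to0$. The last assertion holds because $g$ is continuous and strictly decreasing, with $g(0)=\chi$.
\end{proof}

\section{Asymptotics of the front: Proof of Theorem~\ref{t:front}}\label{s:front}

\begin{proof}[Proof of (a)]
The function $\cE(v)/v$ increases on $[\sqrt2,\infty)$. So $F(\lambda,b)\le\sv(\lambda)(\sfc(\lambda)-b)$, with equality if $b\le\sfc(\lambda)$. Also, $x\in D_t(h)$ if and only if $\ell_z<t\sfc(\lambda_z)+h$ for some $z$.

Let $x\in D_t(-h_t)$. Then $\ell_z<t\sfc(\lambda_z)-h_t/2$ for some $z$ with $\lambda_z\ge\lambda_*$, since a site with a smaller eigenvalue can be replaced by $z_0$. Hence $\Psi_t(x)\ge v_0h_t/2t$.

Let $x\notin D_t(h_t)$. Then $\ell_z\ge t\sfc(\lambda_z\vee\lambda_*)+h_t/2$ for all $z$, again by comparison with $z_0$. Hence $\Psi_t(x)\le-v_0h_t/2t$.

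Now $v_0h_t/t\ge cN^{-1/6}$, which is much larger than $\eta$. So Theorem~\ref{t:main} gives the claim.
\end{proof}

\begin{proof}[Proof of (b)]
Write $\kappa=\kappa_t$ and $\bar\lambda=\sa(t\sqrt\kappa)$. Fix finitely many pairs $(\theta_j,y_j)$, and put $\varrho_j=\bar R_t+ty_j/4\kappa$. Let $\ell^j(z)$ be the sum of $|z|$ and the distance from $z$ to the ray $\{\varrho e_{\theta_j/\kappa}:\varrho>\varrho_j\}$.

The set $D_t(h)$ misses all these rays if and only if
\[
\lambda_z\le f(z):=\sfc^{-1}\Big(\frac{\min_j\ell^j(z)-h}t\Big)\qquad\text{for all }z\in\cZ .
\]
By (a), it suffices to find the limit of the probability of this event for $h=\pm h_t$. Note that $h_t=o(t/\kappa)$.

By \eqref{ev1} we may replace $f$ by $\min\{f,N^2+|z|/t\}$, which is $CN/t$-Lipschitz. This changes $\int H(f)$ by $o(1)$. By Lemma~\ref{l:void}, it remains to compute the limit of $\int H(f(z))\dd z$.

Substitute $z=s\bar R_te_{\varphi/\kappa}$, with $s>0$ and $|\varphi|\le\pi\kappa$. The area element is $\kappa^{-1}\bar R_t^2\,s\dd s\dd\varphi$, and $\kappa^{-1}\bar R_t^2H(\bar\lambda)\to1$ by Lemma~\ref{l:H}(c). For fixed $s<1$ and $\varphi$, the law of cosines gives
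\[
\ell^j(z)-\varrho_j=(1+o(1))\,\frac t\kappa\cdot\frac{s(\varphi-\theta_j)^2}{2(1-s)} .
\]
Since $(\sfc^{-1})'(b)\sim4b$ as $b\to\infty$, it follows that
\[
f(z)-\bar\lambda\longrightarrow\Gamma(s,\varphi):=\min_j\Big[y_j+\frac{2s}{1-s}(\varphi-\theta_j)^2\Big].
\]
For $s>1$ we have $f(z)-\bar\lambda\to\infty$, because $\ell^j(z)\ge|z|$.

To dominate the integrand, let $\Delta_j$ be the angle between $z$ and the $j$-th ray. Then $\ell^j(z)-\varrho_j\ge|z|(1-\cos\Delta_j)$. Together with $\ell^j(z)\ge|z|$, this gives
\[
f(z)-\bar\lambda\ge-C+c\,s(|\varphi|-C)_+^2+c(s-1)_+ .
\]
By Lemma~\ref{l:H}(b) and dominated convergence,
\[
\int H(f(z))\dd z\longrightarrow\int_0^1\int_\R e^{-\rho\Gamma(s,\varphi)}s\dd\varphi\dd s .
\]
The limit is the intensity of the set of points $(s,\varphi,y)$ whose parabola exceeds $y_j$ at $\theta_j$ for some $j$. This proves the convergence. For a single pair $(\theta,y)$ the limit equals
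\[
e^{-\rho y}\sqrt{\pi/2\rho}\int_0^1\sqrt{s(1-s)}\dd s=\tfrac1{16}\pi^{3/2}\sqrt\chi\,e^{-\rho y}.\qedhere
\]
\end{proof}

\section{Asymptotics of the mass: Proof of Theorem~\ref{t:mass}}\label{s:mass}

\subsection{Oscillations}

Put
\[
M_N^+=\max_{z\in\cZ}F(\lambda_z,e^{-N}|z|),\qquad M_N^-=\max_{z\in\cZ}F(\lambda_z,6e^{-N}|z|+2N^{-1/2}).
\]
For $t\in(e^{N-1},e^N]$, Theorem~\ref{t:main} gives $M_N^--C\eta\le\frac1t\log X_t\le M_N^++C\eta$. For $X_t=U(t)$ we use here that $\Psi_t(x)\le-|x|^2/3t^2$ when $|x|\ge tN$. Also $a_t=y_N+O(1)$.

For $|y-y_N|\le C\log N$ define the events
\begin{align*}
A_N(y)&=\{\lambda_z\le y+v_0e^{-N}|z|\text{ for all }z\in\cZ\},\\
B_N(y)&=\{\lambda_z>y+C_1\text{ for some }z\in\cZ\text{ with }1\le e^{-N}\sqrt N|z|\le2\}.
\end{align*}
On $A_N(y)$ we have $M_N^+\le y$. If the constant $C_1$ is large, then on $B_N(y)$ we have $M_N^->y$, by \eqref{Fexp}. Lemma~\ref{l:void} and (E1) give
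\begin{equation}\label{AB}
P(A_N(y))\ge\exp\Big(-C\frac{H(y)}{H(y_N)}\Big),\qquad P(B_N(y)^c)\le\exp\Big(-c\frac{H(y)}{H(y_N)}\Big).
\end{equation}
The events $B_N$ are independent for large $N$, since they involve disjoint annuli.

Take $y=y_N+\gamma\rho^{-1}\log N$ with $\gamma>0$. Then $H(y)/H(y_N)=N^{-\gamma+o(1)}$. If $\gamma>1$, then $A_N(y)$ occurs for all large $N$. If $\gamma<1$, then $B_N(y)$ occurs infinitely often. Since $\rho^{-1}=\chi/2$, this gives the $\limsup$.

Now take $y=y_N-\gamma\rho^{-1}\log\log N$. Then $H(y)/H(y_N)=(\log N)^{\gamma+o(1)}$. If $\gamma>1$, then $B_N(y)$ occurs for all large $N$.

Let $\gamma<1$, and define $A_N'$ like $A_N(y)$, but using only the sites with $|\log|z|-N|\le\frac12\sqrt N$. By \eqref{AB}, $P(A_N')\ge N^{-1/4}$ for large $N$. The events $A'_{j^2}$ are independent for large $j$, so infinitely many of them occur. The omitted sites satisfy their constraints for all large $N$. For the outer ones this follows from \eqref{ev1}. For the inner ones the probability of a failure is at most $Ce^{2N-\sqrt N}H(y)\le N^2e^{-\sqrt N}$. So $A_N(y)$ occurs infinitely often, which gives the $\liminf$. \qed

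\subsection{Two islands}

Let $\bar y=y_N-\chi\log\log N$. By part (a), $\log U(t)\ge t(\bar y+1)$ for large $t$. Call $z\in\cZ$ a \emph{candidate} if
\[
|z|\le e^NN^{-1/2}(\log N)^2\qquad\text{and}\qquad\lambda_z\ge\bar y .
\]
Every other site with $|z|\le3Ne^N$ has $F(\lambda_z\vee\lambda_*,|z|/t)\le\bar y$, by \eqref{ev2}. The region $|x|>tN$ has mass at most $1$, and we integrate only over $|x|\le tN$ below. By \eqref{dec} and \eqref{uzF}, the sites that are not candidates contribute $o(U(t))$.

\emph{Step 1: At most two places compete.} For a candidate put $S_t(z)=\lambda_z-\sv(\lambda_z)|z|/t$, and let $\delta_N=N^{-7/6}$. Use \eqref{uz} with $v=\sv(\lambda_z-\eta)\ge\sv(\lambda_z)-C\eta/\sqrt N$, and use \eqref{lowF} for $x\in B(z,1)$. Since $\eta|z|/\sqrt N=o(t\delta_N)$, we obtain
\[
\int u_z(t,x)\dd x\le e^{t(S_t(z)+\delta_N)},\qquad U(t)\ge e^{t(S_t(z)-\delta_N)} .
\]
So only the candidates with $S_t(z)\ge\max S_t-3\delta_N$ matter, where the maximum is over all candidates.

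Call two sites \emph{separated} if $|z-z'|_\infty\ge3r$. Pairwise separated sites have independent eigenvalues. As a function of $\lambda_z$, $S_t(z)$ has slope at least $\frac12$. By Lemma~\ref{l:H}, the expected number of candidates is at most $(\log N)^C$. The expected number with $S_t(z)$ in a given interval $I$ is at most $(\log N)^C|I|$.

For fixed $t$, the probability that three pairwise separated candidates have values $S_t$ within $4\delta_N$ of each other is therefore at most $(\log N)^C\delta_N^2$. On the event \eqref{ev2} we have $|t\partial_tS_t(z)|\le C(\log N)^2$. So it suffices to test $(\log N)^3/\delta_N$ times in $(e^{N-1},e^N]$. Since $\sum_N(\log N)^C\delta_N<\infty$, for all large $t$ the candidates that matter lie in two boxes of side $6r$.

\emph{Step 2: The mass of $u_z$ stays near $z$.} By Lemma~\ref{l:H}, $\sum_{|z'|\le3Ne^N}r^2H(\bar y-1)\le N^{3+o(1)}$. By Lemma~\ref{l:H}(d) and Borel--Cantelli, the following holds for large $N$: if $z$ is a candidate and $z'$ is separated from $z$, with $|z'|\le3Ne^N$, then $|\lambda_z-\lambda_{z'}|\ge N^{-5}$.

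Fix a candidate $z$ and a sequence counted in $u_z$. Let $j$ be the last index for which $[x_j]$ is not separated from $z$. Then $x_j\in B(z,4r)$, and $\lambda_{[x_i]}\le\lambda_z-N^{-5}$ for $i>j$. For these $i$, the bound of Proposition~\ref{p:up} with $v=v_0$ is at most $e^{T\lambda_z}$, since $TN^{-5}\ge\tau N^4$.

Put $\mu_j=\int_{B(z,4r)}u(jT,y)\dd y$, with $u(0,\cdot)=\delta_0$. If $|x-z|\ge N^{49}$, then $d(x_j,x)\ge\frac12N^{49}$. Using \eqref{last} for the last piece, we find
\[
\int_{|x-z|\ge N^{49}}u_z(t,x)\dd x\le\sum_{j=0}^n\mu_j\exp\big((t-jT)\lambda_z+CN^{11}-\tfrac12N^{49}\big).
\]
On the other hand, Proposition~\ref{p:low}(b) gives $U(t)\ge\mu_j\exp((t-jT)\lambda_z-N^{41})$ for every $j$. So the integral is at most $e^{-N^{48}}U(t)$. Summing over the candidates and using Step 1 completes the proof. \qed

\section{Gaussian calculations: Proof of Proposition~\ref{p:W}}\label{s:gauss}

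For paths with occupation measures $\mu$ and $\mu'$, write
\[
\alpha_{\eps,\eps'}=\langle\psi_\eps*\mu,\psi_{\eps'}*\mu'\rangle,\qquad\gamma_\eps=\tfrac12\|\psi_\eps*\mu\|_{L^2}^2 .
\]
We first bound these quantities for Brownian motions with drift, and then for bridges.

\begin{lemma}\label{l:alpha}
Consider two independent Brownian motions with arbitrary starting points and constant drifts, each run for a time at most $h\le1$. Then $\alpha_{\eps,\eps'}$ has a limit $\alpha$ in $L^2$ as $\eps,\eps'\to0$, and
\[
\|\alpha_{\eps,\eps'}\|_n\le Cnh\quad(n\ge1),\qquad\|\alpha_{\eps,\eps'}-\alpha\|_2\le Ch^{7/8}(\eps\vee\eps')^{1/4}.
\]
If both drifts have norm $v$, then also $\|\alpha_{\eps,\eps'}\|_2\le Ch^{1/2}/v$.
\end{lemma}

\begin{proof}
Let $\varrho_n,\varrho_n'$ be the densities of $\E[\mu^{\otimes n}]$ and $\E[\mu'^{\otimes n}]$. Young's inequality gives $\E[\alpha_{\eps,\eps'}^n]\le\|\varrho_n\|_{L^2}\|\varrho_n'\|_{L^2}$.

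Let $w$ be the drift, let $\nu>0$, and put $g(y)=\int_0^\infty e^{-\nu t}p_t(y-tw)\dd t$. Ordering the $n$ times gives $\|\varrho_n\|_{L^2}\le n!\,e^{\nu h}\|g\|_{L^2}^n$. By Plancherel's identity,
\[
\|g\|_{L^2}^2=\frac1{4\pi^2}\int\frac{\mathrm dk}{(\nu+|k|^2/2)^2+(w\cdot k)^2}\le C\min\Big\{\frac1\nu,\frac1{|w|\sqrt\nu}\Big\}.
\]
The choice $\nu=n/h$ gives the first and the last bound.

For the convergence we may assume $h=1$, by scaling. The drift and the starting point contribute only phases to the Fourier transform, so
\[
|\hat\varrho_2(k,l)|\le C\langle k+l\rangle^{-2}\big(\langle k\rangle^{-2}+\langle l\rangle^{-2}\big).
\]
Two of the kernels $\psi_\eps*\psi_{\eps'}$, with all parameters at most $\delta$, have Fourier transforms that differ by at most $C(\delta|k|)^{1/4}$. The squared $L^2$-distance of the corresponding variables is thus at most
\[
C\delta^{1/2}\iint|k|^{1/4}|l|^{1/4}\langle k+l\rangle^{-4}\big(\langle k\rangle^{-4}+\langle l\rangle^{-4}\big)\dd k\dd l\le C\delta^{1/2}.\qedhere
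\]
\end{proof}

\begin{lemma}\label{l:gamma}
Consider a Brownian motion with a drift $w$ of norm $v$, run for time $h\le1$. Then $\bar\gamma_\eps=\gamma_\eps-\E\gamma_\eps$ has a limit $\bar\gamma$ in $L^2$, and
\[
\|\bar\gamma_\eps\|_n\le Cnh,\qquad\|\bar\gamma_\eps\|_2\le C\langle v\rangle^{-1/2},\qquad\|\bar\gamma_\eps-\bar\gamma\|_2\le C\eps^{1/4}.
\]
Moreover, $\E\gamma_\eps-hc_\eps\le0$, and it converges to $h\sigma(v)+\mathfrak m(h,v)$, where $|\mathfrak m|\le C\langle v\rangle^{-2}$. For $h\in[\tau/3,1]$, the derivatives $\partial_h\mathfrak m$ and $\langle v\rangle\partial_v\mathfrak m$ are bounded.
\end{lemma}

\begin{proof}
As in \cite{LG94}, write $\gamma_\eps=\sum_{j\ge1}\sum_{i\le2^{j-1}}\alpha^{j,i}$. Here $\alpha^{j,i}$ is the variable $\alpha_{\eps,\eps}$ for the two halves of the $i$-th dyadic time interval of length $2h_j$, where $h_j=2^{-j}h$. For fixed $j$ these variables are independent. Lemma~\ref{l:alpha} applies to each of them, with drifts $\pm w$.

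By Bernstein's inequality, the centred sum at level $j$ has $L^n$-norm at most $Cn2^{j/2}h_j$. Its $L^2$-norm is at most
\[
C2^{j/2}\min\{h_j,h_j^{1/2}/v\}\le C2^{j/2}h_j^{3/4}v^{-1/2}.
\]
Its $L^2$-distance from its limit is at most $C2^{j/2}h_j^{7/8}\eps^{1/4}$. All three bounds are summable in $j$.

Next,
\[
\E\gamma_\eps-hc_\eps=\int_0^\infty\big[(h-t)_+(p_t*R_\eps)(tw)-he^{-t}(p_t*R_\eps)(0)\big]\dd t .
\]
The integrand is nonpositive, because $p_t*R_\eps$ is positive definite and $(h-t)_+\le he^{-t}$. Since $|(p_t*R_\eps)(tw)-(p_t*R_\eps)(0)|\le Cvt^{-1/2}$, dominated convergence applies. The limit is
\[
\int_0^\infty\big[(h-t)_+e^{-v^2t/2}-he^{-t}\big]\frac{\mathrm dt}{2\pi t}.
\]
For $v\le\sqrt2$ this is bounded, with bounded derivatives. For $v\ge\sqrt2$, Frullani's integral gives
\[
\mathfrak m(h,v)=-\int_0^\infty(t\wedge h)e^{-v^2t/2}\frac{\mathrm dt}{2\pi t},
\]
which has the stated properties.
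\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:W}]
\emph{Step 1: Bridges.} Let $\Gamma_\eps(\theta)$ be $\gamma_\eps$ for the bridge $X^\theta$, minus three times the mean of $\gamma_\eps$ for a Brownian motion with drift $(y-x)/s$ run for time $s/3$. Cut the bridge into thirds. Then $\Gamma_\eps$ is a sum of three centred self-intersection terms and three mutual terms, and each term involves at most two of the thirds.

The first two thirds of $\omega$ have density at most $3$ with respect to Brownian motion. So do the last two thirds after time reversal. The first third and the reversed last third have density at most $3$ with respect to two independent Brownian motions. Hence $\Gamma_\eps$ satisfies the three bounds of Lemma~\ref{l:gamma}, with $h=\tau$ and larger constants. We call its limit $\Gamma(\theta)$.

Similarly, cutting into halves shows that Lemma~\ref{l:alpha} holds for two independent bridges $X^\theta$ and $X^{\theta'}$. We call the limit $\alpha(\theta,\theta')$. The constant in the bounds $Cn\tau$ does not depend on $\tau$. We choose $\tau$ so small that $e^{20|\Gamma_\eps|}$ and $e^{20q\alpha_{\eps,\eps'}}$ have uniformly bounded expectations.

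Since $|\nabla R_\eps|\le C\eps^{-3}$, both $\Gamma_\eps$ and $\alpha_{\eps,\eps}$ are $C\eps^{-3}$-Lipschitz in the parameters, as maps into $L^2$. They are within $C\eps^{1/4}$ of their limits. Optimising over $\eps$ shows that $\Gamma$ and $\alpha$ are $\frac1{13}$-H\"older as maps into $L^2$.

\emph{Step 2: Moments.} Put $\mathsf e(f)=\exp(\langle\xi,f\rangle-\frac12\|f\|_{L^2}^2)$ and $A=\{\|\omega\|_\infty\le a\}$. Then
\[
W_\eps^a=\E[Y_\eps\,\mathsf e(\psi_\eps*\mu);A],\qquad Y_\eps=e^{\gamma_\eps-sc_\eps-s\sigma(v)} .
\]
By Lemma~\ref{l:gamma}, $e^{s\sigma(v)}Y_\eps\le e^{\Gamma_\eps}$, and $Y_\eps$ converges to $Y=\exp(\Gamma+3\mathfrak m(s/3,v))$.

Let $\nu$ be a finite signed measure on a bounded subset of $L^2(\R^2)$. Nelson's hypercontractivity theorem \cite[Chapter 5]{Ja97} gives
\[
\Big\|\int\mathsf e(f)\,\nu(\mathrm df)\Big\|_q^2\le\iint e^{(q-1)\langle f,f'\rangle}\nu(\mathrm df)\,\nu(\mathrm df').
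\]
This shows that $\|e^{s\sigma(v)}W^a_\eps\|_q\le C$. Applied to $W^a_\eps-W^a_{\eps'}$, it gives four terms which converge to the same limit, by uniform integrability, and whose signs cancel. So $W_\eps^a$ converges in $L^q$.

Let a prime denote an independent copy of the bridge. In the limit, the same inequality and Cauchy--Schwarz give
\begin{align*}
\|W^a-EW^a\|_q^2&\le\E\big[YY'(e^{(q-1)\alpha(\theta,\theta)}-1)\big]\le C\|\alpha(\theta,\theta)\|_2\le C\langle v\rangle^{-1},\\
\|W-W^a\|_q^2&\le\E\big[YY'e^{(q-1)\alpha(\theta,\theta)};A^c\times A^c\big]\le C\,\P(A^c).
\end{align*}
Also $|EW^a-\P(A)|\le\E|Y-1|\le C\langle v\rangle^{-1/2}$. This proves (a).

For (b), put $I(\theta,\theta')=\E[Y(\theta)Y'(\theta')e^{(q-1)\alpha(\theta,\theta')};A\times A]$. By Step 1 and Lemma~\ref{l:gamma}, $I$ is $\frac1{13}$-H\"older. Therefore
\[
\|W^a(\theta)-W^a(\theta')\|_q^2\le I(\theta,\theta)-2I(\theta,\theta')+I(\theta',\theta')\le C|\theta-\theta'|^{1/13}.
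\]

\emph{Step 3: The lower tail.} For $a<\infty$, $\log W^a_\eps$ is a continuous convex function of the restriction of $\xi_\eps$ to a compact set. So $G(y)=\Phi^{-1}(P(\log W^a\le y))$ satisfies \eqref{ehr}.

We claim that there are constants $g_1<g_2$ with $G(-C\kappa)\le g_1$ and $G(C\kappa)\ge g_2$. If $\kappa$ is small, this follows from (a) and Chebyshev's inequality. If $\kappa$ is bounded below, we use $EW^a\ge\E[Y;\|\omega\|_\infty\le1]\ge c$ and $\|W^a\|_2\le C$. The Paley--Zygmund inequality then gives the first bound, and Markov's inequality the second.

By concavity, $G(-C\kappa(1+2h))\le g_1-(g_2-g_1)h$ for $h\ge0$. This is (c), after enlarging $C$.
\end{proof}

\end{document}
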